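\documentclass[11pt,onecolumn,romanappendices]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rv}[1]{\mathbf{#1}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\CI}{C_{\mathrm{I}}}
\newcommand{\CII}{C_{\mathrm{II}}}

\begin{document}
\title{The Role of the Field in Private Information Retrieval
with Private Coded Side Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A user knows one linear combination, over $\F_q$, of $M$ of the $K$ messages on a server, and wants to retrieve a message while hiding both its index and the support of the combination. The supremum of the capacity over all fields is known. It is $1/(K-M)$ if the demand lies outside the support, and $\max\{2/K,1/(K-M+1)\}$ if it lies inside. We study the capacity over a given field, allowing nonlinear protocols and arbitrarily long messages. For all $K$ and $M$, we give necessary and sufficient conditions on $q$ for these values to be attained. In particular, for $3\le M<K/2+1$ and a demand inside the support, the capacity is $2/K$ if and only if $q$ is not prime. We also determine the optimal download over every large field to within $o(K)$ messages, uniformly in $K$ and $M$. Over a prime field $\F_p$, with the demand inside the support, it is
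\[
\min\Big\{K-M+1,\ \frac K2+\frac{K\log M}{4\log p}\Big\}+o(K)
\qquad(p\to\infty).
\]
\end{abstract}

\section{Introduction}
Private Information Retrieval (PIR) lets a user read a message from a database without telling the server which one. With one server and information-theoretic privacy, nothing is better than downloading all $K$ messages~\cite{Chor}. Kadhe \emph{et al.}~\cite{Kadhe} showed that side information unknown to the server changes this.

Heidarzadeh, Kazemi, and Sprintson~\cite{HKS} introduced \emph{PIR with Private Coded Side Information (PIR-PCSI)}. The side information is one linear combination of $M$ messages, and its support must be hidden along with the demand. The demand is outside the support in Model~I, and inside it in Model~II. They defined capacity as a supremum over all fields $\F_q$. They proved that it is $1/(K-M)$ in Model~I, and $1/(K-M+1)$ in Model~II for $M>(K+1)/2$, using protocols that work for $q\ge K$. They conjectured the latter value for smaller $M$ too. Lu and Jafar~\cite{LJ} disproved this conjecture and showed that the supremum in Model~II is
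\[
C^{*}\triangleq\max\Big\{\frac2K,\frac1{K-M+1}\Big\}.
\]
Their protocol of rate $2/K$ requires $q$ to be a square.

The field, however, comes with the side information, and the user cannot choose it. Lu and Jafar therefore also considered the capacities $\CI(q)$ and $\CII(q)$ over a given field. They found them for $q=2$, which is the worst case, and for a few values of the parameters: $M\in\{1,K-1\}$ in Model~I, and $M\in\{2,K\}$ or $(K,M)=(4,3)$ in Model~II. The general case was left open. For instance, for $3\le M<K/2+1$, their results do not decide whether $2/K$ is achievable for any non-square $q>2$.

\begin{table}[t]
\caption{Fields over which the capacity equals its supremum}
\label{tab}
\centering
\begin{tabular}{|l|c|c|l|}
\hline
Setting & Supremum & Known sufficient & Necessary and sufficient (this work)\\
\hline\hline
Model I & $1/(K-M)$ & $q\ge K$ \cite{HKS} & a $[K,M]_q$ MDS code exists\\
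\hline
Model II, $3\le M<K/2+1$ & $2/K$ & $q$ a square \cite{LJ} & $q$ is not prime\\
\hline
Model II, $M>K/2+1$ & $1/(K-M+1)$ & $q\ge K$ \cite{HKS} & $q\ge3$ and a $[K,M-1]_q$ MDS code exists\\
\hline
Model II, $3\le M=K/2+1$ & $2/K$ & either of the two & either of the two conditions above\\
\hline
\end{tabular}
\end{table}

This work makes two contributions. First, for every $K$ and $M$, we characterize the fields over which the capacity formulas of~\cite{HKS,LJ} hold (Theorems~\ref{t1} and~\ref{t2}, summarized in Table~\ref{tab}). This gives the exact capacity in Model~II over all non-prime fields when $M\le K/2+1$.

Second, we find the optimal download, to first order, over all large fields and for all $K$ and $M$ (Theorem~\ref{t3}). Prime fields obey a different formula from the others. When $M=o(K)$, the best saving in Model~II is half of the database over a non-prime field. Over $\F_p$ it decreases linearly in $\log M$, and disappears at $M=p^{2+o(1)}$.

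The obstruction over prime fields resembles the loss of degrees of freedom in interference channels with rational gains~\cite{EO,WSV}, which rests on bounds for sums of dilates such as those of~\cite{Bukh}. The inputs there are independent and the gains are fixed. Here the messages are dependent given the answer, and the protocol may use different coefficients for each demand and support. Our converse proofs have to deal with both features.

\section{Problem Setup and Formulation}
\subsection{Basic Notation}
Random variables are bold, and logarithms are to base $2$. Let $\mathcal K=\{1,\dots,K\}$ and $x_T=(x_i)_{i\in T}$. The letter $p$ always denotes a prime. A $[K,d]_q$ MDS code is a linear code generated by a $d\times K$ matrix over $\F_q$ in which every $d$ columns are independent.

Messages lie in $G=\F_q^{\,l}$, for some $l\ge1$. \emph{All entropies are measured in units of $L=l\log q$ bits}, so a $G$-valued variable has entropy at most $1$. A \emph{form} in $G$-valued variables is an $\F_q$-linear combination of them.

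\subsection{Setup and Assumptions}
We use the model of~\cite{HKS}. The server stores independent uniform messages $\X_1,\dots,\X_K\in G$. The user has a uniform $M$-subset $\rv S$ of $\mathcal K$, independent uniform coefficients $\rv c_i\in\F_q^\times$ for $i\in\rv S$, and the side information $\Y=\sum_{i\in\rv S}\rv c_i\X_i$. The demand index $\rv W$ is uniform on $\mathcal K\setminus\rv S$ in Model~I ($1\le M\le K-1$), and uniform on $\rv S$ in Model~II ($2\le M\le K$). A pair $(W,S)$ is \emph{valid} if it has positive probability.

\subsection{Privacy and Recoverability Conditions}
The user generates a discrete query $\rv Q$ from $(\rv W,\rv S,\rv c)$ and private randomness, all independent of the messages. The answer $\rv A$ is a function of the query and the messages. We require
\[
I(\rv W,\rv S;\rv Q)=0
\qquad\text{and}\qquad
H(\X_{\rv W}|\rv A,\rv Q,\Y,\rv W,\rv S,\rv c)=0.
\]

\subsection{Capacity over a Given Field}
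The rate of a protocol is $1/H(\rv A)$. The capacities $\CI(q)$ and $\CII(q)$ are the suprema of the rates over all $l$ and all protocols, with $K,M,q$ fixed. Thus $1/C$ is the optimal download, counted in messages. Our converses bound $H(\rv A|\rv Q)$, and our protocols have fixed answer alphabets, so the results also hold for the download cost used in~\cite{LJ}.

\section{Main Results}
All our proofs use the following reformulation. Call a nonempty set $E\subseteq G^K$ \emph{decodable} if, for every valid $(W,S)$, there is $c^{W,S}\in(\F_q^\times)^S$ such that, for $x\in E$, the entry $x_W$ is a function of $\sum_{i\in S}c_i^{W,S}x_i$. The converse half of the next lemma is essentially \cite[Lemma~1]{HKS}.

\begin{lemma}\label{l:set}
In either model, the capacity $C$ over $\F_q$ satisfies
\[
K-\frac1C=\sup\Big\{\frac{\log|E|}{L}:\ l\ge1,\ E\subseteq G^K\text{ decodable}\Big\}.
\]
\end{lemma}
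\begin{proof}
Fix a query of positive probability. By privacy, it can occur with every valid $(W,S)$, for some coefficients. By recoverability, the databases giving any one answer then form a decodable set. Since $H(\rv A)\ge H(\rv A|\rv Q)=K-H(\X_{\mathcal K}|\rv A,\rv Q)$, the left side is at most the right side.

Now let $E$ be decodable. Its translates are decodable with the same coefficients. By a union bound over random translates, $G^K$ can be covered by at most $1+(|G|^K/|E|)\ln|G|^K$ of them. Fix such a cover. The user sends $v\in(\F_q^\times)^K$, where $v_i=c_i/c_i^{W,S}$ for $i\in S$ and the other entries are independent and uniform. Given $(W,S)$, this query is uniform, so it is private. The server names the first translate containing $(v_iX_i)_{i\in\mathcal K}$. Since $Y=\sum_{i\in S}c_i^{W,S}v_iX_i$, the user recovers $X_W$. The download is at most $K-\log|E|/L+O(\log(KL)/L)$. Cartesian powers of $E$ are decodable, and passing to them makes the last term tend to zero.
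\end{proof}

\subsection{Fields That Attain the Supremum}
\begin{theorem}\label{t1}
Let $1\le M\le K-1$. If a $[K,M]_q$ MDS code exists, then $\CI(q)=1/(K-M)$. Otherwise, $\CI(q)\le1/(K-M+1)$.
\end{theorem}

\begin{theorem}\label{t2}
Let $2\le M\le K$. Then $\CII(q)\le C^*$, with equality if and only if at least one of the following holds:
\begin{itemize}
\item[(a)] $M=2$;
\item[(b)] $M\le K/2+1$ and $q$ is not prime;
\item[(c)] $M\ge K/2+1$, $q\ge3$, and a $[K,M-1]_q$ MDS code exists.
\end{itemize}
Moreover, for fixed $K$ and $3\le M<K/2+1$, we have $1/\CII(p)=K/2+\Theta(1/\log p)$.
\end{theorem}

The bound $\CII(q)\le C^*$ and case (a) are from~\cite{HKS,LJ}. In Model~I, the need for an MDS code was noted in~\cite{HKS} for scalar-linear protocols. Theorem~\ref{t1} shows that neither long messages nor nonlinear answers remove it.

\begin{remark}
The capacity is not monotone in $q$. For $K=6$ and $M=3$, it equals $1/3$ in Model~II over $\F_8$ and $\F_{27}$, and is smaller over every prime field.
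\end{remark}

\begin{remark}
A $[K,d]_q$ MDS code always exists for $d\in\{1,K-1\}$. For $2\le d\le K-2$ and prime $q$, it exists exactly when $K\le q+1$~\cite{Ball}. For even $q$, a recent preprint~\cite{CH} gives the same criterion, with the additional cases $K=q+2$, $d\in\{3,q-1\}$. These results make our conditions numerical, but the proofs do not use them.
\end{remark}

\subsection{Optimal Download over Large Fields}
\begin{theorem}\label{t3}
The following hold uniformly in $K$ and $M$.
\begin{itemize}
\item[(i)] For every $q$, we have $1/\CI(q)=K-M+O(K/\log q)$.
\item[(ii)] For non-prime $q$, we have $1/\CII(q)=\min\{K-M+1,K/2\}+O(K/\log q)$.
\item[(iii)] There is a function $\epsilon(p)$ of $p$ alone, tending to $0$ as $p\to\infty$, such that
\[
\left|\frac1{\CII(p)}-\min\Big\{K-M+1,\ \frac K2+\frac{K\log M}{4\log p}\Big\}\right|\le\epsilon(p)K.
\]
\end{itemize}
\end{theorem}

\begin{remark}
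Let $M=p^{\beta+o(1)}$ and $K/M\to\infty$. Then $K\,\CII(p)$ tends to $4/(2+\beta)$ for $0\le\beta\le2$, and to $1$ for $\beta\ge2$. For the same $K$ and $M$, every non-prime field has $K\,\CII(q)=2$.
\end{remark}

\section{Proof of Theorem~\ref{t1}}
\subsection{Converse}
Let $E$ be decodable. For every $M$-set $T$, the entries $x_T$ determine all of $x\in E$. Hence $|E|\le|G|^M$.

Fix an $M$-set $S$. Define $g_i\in\F_q^S$ to be the $i$th unit vector for $i\in S$, and $c^{i,S}$ for $i\notin S$. On $E$, each $x_i$ is a function of $g_i\cdot x_S$. If no $[K,M]_q$ MDS code exists, the vectors $g_i$, $i\in T$, are dependent for some $M$-set $T$. Then $x_T$ takes at most $|G|^{M-1}$ values, so $|E|\le|G|^{M-1}$. Lemma~\ref{l:set} gives both upper bounds.

\subsection{Achievability}
The next lemma isolates the property of Reed--Solomon codes used in~\cite{HKS}. Call a linear code $\mathcal D\subseteq\F_q^K$ \emph{$m$-complete} if every $m$-subset of $\mathcal K$ is the support of a codeword.

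\begin{lemma}\label{l:code}
If $\mathcal D$ is $(M+1)$-complete, then $1/\CI(q)\le\dim\mathcal D$. If $\mathcal D$ is $M$-complete and $q\ge3$, then $1/\CII(q)\le\dim\mathcal D$.
\end{lemma}
\begin{proof}
Let $E=\{x\in G^K:\sum_id_ix_i=0\text{ for all }d\in\mathcal D\}$, a set of size $|G|^{K-\dim\mathcal D}$. Given $(W,S)$, take $d\in\mathcal D$ with support $S\cup\{W\}$. In Model~I, put $c^{W,S}=d_S$. In Model~II, do the same but replace $d_W$ by another nonzero element. In both cases $\sum_{i\in S}c^{W,S}_ix_i$ is a nonzero multiple of $x_W$ on $E$. Apply Lemma~\ref{l:set}.
\end{proof}

The dual of a $[K,m-1]_q$ MDS code is $m$-complete and has dimension $K-m+1$. Taking $m=M+1$ proves Theorem~\ref{t1}.

\section{Proof of Theorem~\ref{t2}}
\subsection{Converse}\label{s:conv}
In this and all later converse arguments, $\X=(\X_1,\dots,\X_K)$ is uniform on a decodable set $E$ for Model~II. Its entries may be dependent. By Lemma~\ref{l:set}, the task is to bound $H(\X)$.

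Write $\Y_{W,S}=\sum_{i\in S}c_i^{W,S}\X_i$, and let $\Z_{W,S}$ be this sum without the term $i=W$. For $j\in S\setminus\{W\}$, decodability gives
\begin{equation}\label{e:basic}
H(\X_W)+H(\X_j|\X_{S\setminus\{j\}})\le H(\X_W,\Z_{W,S})=H(\Y_{W,S})\le1.
\end{equation}
Let $h_r$ be the average of $H(\X_i|\X_R)$ over all $R$ of size $r-1$ and all $i\notin R$. Then $1\ge h_1\ge\dots\ge h_K\ge0$ and $H(\X)=\sum_rh_r$. Put $a=h_1$ and $b=h_M$. Averaging \eqref{e:basic} gives $a+b\le1$.

Let $\rho=K-1/C^*=\max\{K/2,M-1\}$ and $\delta=\rho-H(\X)$. The bound $H(\X)\le(M-2)a+h_{M-1}+(K-M+1)b$ rearranges to
\begin{equation}\label{e:def}
\delta\ge(a-h_{M-1})+\rho(1-a-b)+
\begin{cases}
(K/2+1-M)(a-b),&M\le K/2+1,\\
(2M-2-K)\,b,&M\ge K/2+1.
\end{cases}
\end{equation}
All terms on the right are nonnegative, so $\CII(q)\le C^*$.

Now let $M\ge3$. In this subsection, implied constants depend only on $K$. The differences between the two ends of \eqref{e:basic} are nonnegative and have average $1-a-b\le\delta$. Hence each is $O(\delta)$. Any two indices lie in a common $S$ with a third index $j$, so their entropies differ by $O(\delta)$. Also, the nonnegative numbers $I(\X_i;\X_R)$ with $|R|=M-2$ and $i\notin R$ have average $a-h_{M-1}\le\delta$. Therefore, for $i\notin R$,
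\begin{equation}\label{e:prof}
H(\X_i|\X_R)=
\begin{cases}
a+O(\delta),&|R|\le M-2,\\
b+O(\delta),&|R|=M-1.
\end{cases}
\end{equation}
We have $H(\Z_{W,S})\ge H(\X_j|\X_{S\setminus\{W,j\}})$ and $H(\X_W|\Z_{W,S})\ge H(\X_W|\X_{S\setminus\{W\}})$. The two left sides sum to at most $1=a+b+O(\delta)$. Thus
\begin{equation}\label{e:Z}
H(\Z_{W,S})=a+O(\delta),\qquad H(\X_W|\Z_{W,S})=b+O(\delta).
\end{equation}

\begin{lemma}\label{l:mds}
If no $[K,M-1]_q$ MDS code exists, then $2(M-1)b\ge1-O(\delta)$.
\end{lemma}
\begin{proof}
Fix an $(M-1)$-set $T$. Put $\Z_i=\X_i$ for $i\in T$, and $\Z_i=\Z_{i,T\cup\{i\}}$ for $i\notin T$. These are $K$ forms in $\X_T$. By assumption, some $M-1$ of them, indexed by $T'$, have dependent coefficient vectors. By \eqref{e:prof} and \eqref{e:Z},
\[
(M-1)a-O(\delta)\le H(\X_{T'})\le H(\Z_{T'})+\sum_{i\in T'}H(\X_i|\Z_i)\le M-2+(M-1)b+O(\delta).
\]
Now substitute $a=1-b-O(\delta)$.
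\end{proof}

The argument for prime fields rests on the fact that every point of the projective plane over $\F_p$ can be built from four points by $O(\log p)$ intersections of lines.

\begin{lemma}\label{l:ruler}
Let $q=p$, $\eta\ge0$, and let $\V\in G^3$ satisfy $H(\V)\ge3a-\eta$. Suppose four forms in $\V$, every three of which have independent coefficient vectors, each have entropy at most $a+\eta$. Then every form in $\V$ has entropy at most $a+O(\eta\log p)$. The same holds when all entropies are conditioned on a common variable.
\end{lemma}
\begin{proof}
View nonzero forms as projective points, and put $f(P)=H(P)-a$. Suppose distinct lines $P_1P_2$ and $P_3P_4$ meet at $P$. Each pair determines $P$, and together they determine $\V$. Submodularity gives $H(P)+H(\V)\le H(P_1,P_2)+H(P_3,P_4)$, so
\begin{equation}\label{e:ruler}
f(P)\le f(P_1)+f(P_2)+f(P_3)+f(P_4)+\eta.
\end{equation}
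Choose affine coordinates in which the four given points are $(0,0)$, $(1,1)$, and the horizontal and vertical points at infinity. Three intersections produce $(0,1)$, the point at infinity of slope $1$, and $(1,2)$. These seven base points have $f\le O(\eta)$, and pairs of them span the lines $y=x$, $y=x+1$, and $y=2x$.

From $(u,u)$, move vertically to $y=x+1$ or $y=2x$, and then horizontally to $y=x$. This produces $(u+1,u+1)$ or $(2u,2u)$. Each move uses the previous point once, along with three base points, so by \eqref{e:ruler} it increases $f$ by at most $O(\eta)$. Binary expansion gives $f(u,u)\le O(\eta\log p)$ for all $u\in\F_p$. One more intersection gives any affine point, and another gives any point at infinity.
\end{proof}

\begin{lemma}\label{l:prime}
If $q=p$, then $b=O(\delta\log p)$.
\end{lemma}
\begin{proof}
Let $S=\{1,\dots,M\}$, and let $H'$ denote entropy conditioned on $\X_4,\dots,\X_M$. Applying \eqref{e:Z} with $W=3$ and $W=1$ gives $\lambda,\lambda'\ne0$ with
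\[
H'(\X_1+\lambda\X_2)\le a+O(\delta),\qquad H'(\X_3+\lambda'\X_2)\le a+O(\delta).
\]
We add a conditionally independent copy, a device used for sumset inequalities in~\cite{KT,Tao}. Given $(\X_2,\X_4,\dots,\X_M)$, let $\U$ have the conditional law of $\X_1$ and be independent of $\X$. By \eqref{e:prof}, both $H'(\U)$ and $H'(\U|\X)$ are $a+O(\delta)$, and both triples $(\U,\X_2,\X_1)$ and $(\U,\X_2,\X_3)$ have conditional entropy $3a+O(\delta)$.

Lemma~\ref{l:ruler} applies to the first triple with the forms $\U$, $\U+\lambda\X_2$, $\X_1$, $\X_1+\lambda\X_2$. It applies to the second with $\U$, $\U+\lambda\X_2$, $\X_3$, $\X_3+\lambda'\X_2$. Writing $c=c^{3,S}$, we obtain
\[
2a+O(\delta\log p)\ge H'(c_1\X_1+c_2\X_2+\U,\ c_3\X_3-\U)\ge H'(\Y_{3,S})+H'(\U|\X).
\]
On the other hand,
\[
H'(\Y_{3,S})=H'(\Z_{3,S},\X_3)\ge H'(\X_1|\X_2)+H'(\X_3|\X_1,\X_2)=a+b+O(\delta).
\]
Combining the two bounds proves the lemma.
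\end{proof}

Suppose that $M\ge3$ and $\CII(q)=C^*$. Then there is a sequence of decodable sets with $\delta\to0$. If $q=2$, the sum $\Y_{W,S}$ does not depend on $W$ and so determines $\X_S$. This gives $H(\X)\le K/M<\rho$, as in~\cite{LJ}. Hence $q\ge3$. There are three cases.
\begin{itemize}
\item If $M<K/2+1$, then \eqref{e:def} gives $b=1/2-O(\delta)$. For $q=p$, Lemma~\ref{l:prime} forces $\delta=\Omega(1/\log p)$ for every decodable set. So (b) holds. This also proves $1/\CII(p)\ge K/2+\Omega(1/\log p)$.
\item If $M>K/2+1$, then $b\to0$ by \eqref{e:def}, and Lemma~\ref{l:mds} gives (c).
\item If $M=K/2+1$ and (b) fails, then $b\to0$ by Lemma~\ref{l:prime}, and Lemma~\ref{l:mds} again gives (c).
\end{itemize}

\subsection{Achievability}
In case (a), identify $G$ with $\F_{q^K}^2$ and let $E$ be a product of $K$ distinct one-dimensional $\F_{q^K}$-subspaces. Then $x_i+x_j$ determines $x_i$ and $x_j$, and $|E|=|G|^{K/2}$. Case (c) follows from Lemma~\ref{l:code}.

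In case (b), the user downloads half of every message, as in~\cite{LJ}. We use the Frobenius map in place of the subfield $\F_{\sqrt q}$. Let $q$ be a proper power of $p$, let $l=2$, and fix $\omega\in\F_q\setminus\F_p$. The map $\phi(x,y)=x^p-y$ from $G$ to $\F_q$ is additive.

\medskip
\textbf{Frobenius Alignment Protocol:}

\emph{Step 1:} The user sets $v_W=c_W/\omega$ and $v_i=c_i$ for $i\in S\setminus\{W\}$, draws the other $v_i$ independently and uniformly from $\F_q^\times$, and sends $v$.

\emph{Step 2:} The server returns $A_i=\phi(v_iX_i)$ for all $i\in\mathcal K$.

\emph{Step 3:} Write $v_WX_W=(x,y)$. The user computes
\[
\phi(Y)-\sum_{i\in S\setminus\{W\}}A_i-\omega A_W=(\omega^p-\omega)x^p.
\]
Since $\omega^p\ne\omega$, this gives $x$, and then $A_W$ gives $y$.

\medskip
The query is uniform given $(W,S)$, and the rate is $2/K$.

The next lemma supplies the remaining bound in Theorem~\ref{t2}. It uses the familiar idea of aligning interference on a range of integers (see, e.g.,~\cite{CJS,EO}). The interference from $M-1$ messages is typically only about $\sqrt M$ times as wide as one message.

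\begin{lemma}\label{l:box}
For all $2\le M\le K$ and all primes $p$,
\[
\frac1{\CII(p)}\le\frac K2+\frac{K\log M}{4\log p}+\frac{6K}{\log p}.
\]
\end{lemma}
\begin{proof}
Let $s=\lfloor\sqrt p/(2M^{1/4})\rfloor$. If $s=0$, the bound exceeds $K$ and is trivial. Otherwise put $c=\lceil s\sqrt M\rceil$, so that $cs\le p/2$, and let $\mathcal B=\{0,\dots,s-1\}^l$. Let $E_0$ consist of those $x\in\mathcal B^K$ for which
\[
\Big\|\sum_{i\in T}\big(x_i-\tfrac{s-1}2(1,\dots,1)\big)\Big\|_2\le s\sqrt{Ml}
\qquad\text{for all $(M-1)$-sets }T.
\]
By the law of large numbers, $|E_0|\ge s^{lK}/2$ for large $l$.

An integer vector $d$ with $\|d\|_2\le2\sqrt l$ has $\|d\|_1\le2l$. The number of such vectors is at most $\sum_{d\in\mathbb Z^l}2^{2l-\|d\|_1}=12^l$. So $\mathcal B$ can be colored greedily with $12^l$ colors such that distinct points within distance $2\sqrt l$ have different colors. Let $E\subseteq E_0$ be a largest class of tuples sharing the same $K$ colors. Then $|E|\ge(s/12)^{lK}/2$.

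Modulo $p$, the set $E$ is decodable, with coefficient $c$ at $W$ and $1$ elsewhere in $S$. Indeed, if $x,x'\in E$ give the same sum, then
\[
c(x_W-x'_W)\equiv\sum_{i\in S\setminus\{W\}}(x'_i-x_i)\pmod p.
\]
The right side has norm at most $2s\sqrt{Ml}\le2c\sqrt l$. The left side has entries in $[-p/2,p/2]$, so it is a shortest vector in its residue class. Hence $\|x_W-x'_W\|_2\le2\sqrt l$, and the coloring forces $x_W=x'_W$. Apply Lemma~\ref{l:set} with $l\to\infty$, using $s/12\ge\sqrt p/(48M^{1/4})$.
\end{proof}

\section{Proof of Theorem~\ref{t3}}
\subsection{Converse}
For (i) and (ii), the converse is contained in Theorems~\ref{t1} and~\ref{t2}. For (iii), let $q=p$ and let $\X$ be as in Section~\ref{s:conv}. Put $\mu=M/K$ and $t_0=\log M/(2\log p)$. It suffices to show that, for each integer $k\ge10$ and all $p\ge p_0(k)$,
\begin{equation}\label{e:goal}
\frac{H(\X)}K\le\max\Big\{\frac{M-1}K,\frac{1-t_0}2\Big\}+\frac6k.
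\end{equation}
Fix $k$. \emph{In this subsection and in the appendices, asymptotic notation refers to $p\to\infty$, and all bounds are uniform in everything except $k$.}

If $t_0<3/k$, then \eqref{e:goal} follows from $H(\X)\le\rho$. So assume $t_0\ge3/k$, which implies $1/K=o(1)$. If $\mu>1-2/k$, then \eqref{e:goal} follows from $H(\X)\le K$. So assume also $\mu\le1-2/k$. Define
\[
\tau=\lfloor k\min\{t_0,1\}\rfloor-2,\qquad t=\tau/k,\qquad
n=4k\lceil2p^t\rceil+1,\qquad N=k^{k+2}.
\]
Note that $1\le\tau\le k-2$.

The proof has two parts. The first extracts $N$ nearly independent messages. Each of them remains nearly decodable when the coefficients of the earlier ones are multiplied by arbitrary integers between $0$ and $n$, and the resulting interference has bounded entropy. The second part shows that some choice of these integers makes the interference large.

\begin{lemma}\label{l:extract}
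There are numbers $0\le b\le a\le1$ with
\begin{equation}\label{e:ab}
H(\X)/K\le\mu a+(1-\mu)b+3/k,
\end{equation}
a set $R\subseteq\mathcal K$, entries $\V_1,\dots,\V_N$ of $\X$, and elements $\gamma_{ji}\in\F_p^\times$ for $i<j$, with the following properties. Write $H'$ and $I'$ for quantities conditioned on $\X_R$. Call a form \emph{$j$-short} if it equals $\sum_{i<j}u_i\gamma_{ji}\V_i$ with all $u_i\in\{0,\dots,n\}$. Then
\begin{equation}\label{e:ind}
\sum_jH'(\V_j)-H'(\V_1,\dots,\V_N)=o(1),
\end{equation}
and, for every $j$ and every $j$-short form $\rv F$,
\begin{equation}\label{e:short}
I'(\V_j;\V_j+\rv F)\ge b-o(1),\qquad H'(\rv F)\le1-a+o(1).
\end{equation}
\end{lemma}
\begin{proof}
See Appendix~\ref{a:extract}.
\end{proof}

\begin{lemma}\label{l:matrix}
Let $p$ be large, and let at most $k^3$ invertible diagonal $k\times k$ matrices $\Gamma$ over $\F_p$ be given. There are $\Lambda\in\{0,\dots,n\}^{k\times k}$ and $B\in\F_p^{\tau\times k}$ such that, modulo $p$,
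\begin{itemize}
\item[(a)] $B\Lambda=0$, and every vector in $\F_p^\tau$ equals $Bu$ for some $u\in\{0,\dots,n\}^k$;
\item[(b)] for each given $\Gamma$, every row vector in $\F_p^k$ is congruent, modulo the row space of $\Lambda$, to $u\Gamma$ for some $u\in\{0,\dots,n\}^k$.
\end{itemize}
\end{lemma}
\begin{proof}
See Appendix~\ref{a:matrix}.
\end{proof}

\begin{lemma}\label{l:core}
The numbers in Lemma~\ref{l:extract} satisfy $(1-t)(1-a)\ge(1+t)b-2/k-o(1)$.
\end{lemma}
\begin{proof}
By \eqref{e:ind} and data processing, $H'$ is additive, up to $o(1)$, on functions of disjoint groups of the $\V_i$. We use this throughout.

\emph{Step 1: choosing an interval.} For an interval $\Omega\subseteq\{1,\dots,N\}$, let $d(\Omega)\in[0,1]$ be the largest value of $H'$ on forms in $\V_\Omega$. Start with the whole interval. Split it into $k$ equal subintervals, pass to one with the smallest $d$, and do this $k$ times. In some step $d$ drops by at most $1/k$. Hence there is an interval $\Omega$, with consecutive parts $\Omega_1,\dots,\Omega_k$ of length at least $k^2$, such that $d(\Omega_i)\ge d-1/k$ for all $i$, where $d=d(\Omega)$.

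Let $w$ be the last index of $\Omega$. In $\Omega_{\tau+1}$, take $k$ consecutive blocks of $k$ indices each. Let $\rv x_\beta\in G^k$ have the entries $\gamma_{wi}\V_i$, for $i$ in block $\beta$. For each index $i$ in these blocks and each block $\alpha$ before the block of $i$, let $\Gamma_{i,\alpha}$ have the diagonal entries $\gamma_{ii'}/\gamma_{wi'}$, for $i'$ in block $\alpha$. Apply Lemma~\ref{l:matrix} to these matrices.

\emph{Step 2: some $\Lambda\rv x_\beta$ has large entropy.} Put
\[
\rv s_\beta=\rv x_1+\dots+\rv x_\beta,\qquad
\rv L_\beta=(\Lambda\rv x_1,\dots,\Lambda\rv x_\beta),\qquad
\kappa_\beta=H'(\rv s_\beta|\rv L_\beta).
\]
Since $\kappa_0=0$ and $\kappa_k\le k$, we can fix $\beta$ with $\kappa_\beta-\kappa_{\beta-1}\le1$.

Let $i$ be the $j$th index of block $\beta$. The $j$th entry of $\rv s_\beta$, divided by $\gamma_{wi}$, is $\V_i+\sum_{\alpha<\beta}\gamma_{wi}^{-1}(\rv x_\alpha)_j$. By Lemma~\ref{l:matrix}(b), the term indexed by $\alpha$ differs by a function of $\Lambda\rv x_\alpha$ from $u_\alpha\Gamma_{i,\alpha}\rv x_\alpha$, for some $u_\alpha\in\{0,\dots,n\}^k$. The form $\rv F_i=\sum_{\alpha<\beta}u_\alpha\Gamma_{i,\alpha}\rv x_\alpha$ is $i$-short, and $(\rv s_\beta,\rv L_\beta)$ determines $\V_i+\rv F_i$. So \eqref{e:short} gives $I'(\V_i;\rv s_\beta,\rv L_\beta)\ge b-o(1)$. Summing over the $k$ nearly independent entries of the block,
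\begin{align*}
kb-o(1)&\le I'(\rv x_\beta;\rv s_\beta,\rv L_\beta)\\
&=H'(\rv s_\beta,\rv L_\beta)-H'(\rv s_{\beta-1},\rv L_{\beta-1}|\rv x_\beta)\\
&\le\kappa_\beta-\kappa_{\beta-1}+H'(\Lambda\rv x_\beta)+o(1).
\end{align*}
Thus $H'(\Lambda\rv x_\beta)\ge kb-1-o(1)$.

\emph{Step 3: some $w$-short form has large entropy.} For $1\le j\le\tau$, choose a form $\U_j$ in $\V_{\Omega_j}$ with $H'(\U_j)\ge d-1/k$. Let $\Omega'=\Omega_1\cup\dots\cup\Omega_\tau$, and write $\U=(\U_1,\dots,\U_\tau)^{\mathsf T}=\sum_{i\in\Omega'}f_i\V_i$ with $f_i\in\F_p^\tau$. By Lemma~\ref{l:matrix}(a), choose $u_i\in\{0,\dots,n\}^k$ with $Bu_i=f_i/\gamma_{wi}$, and put
\[
\rv z=\sum_{i\in\Omega'}u_i\gamma_{wi}\V_i+\Lambda\rv x_\beta\in G^k.
\]
The two summands involve disjoint variables, so every entry of $\rv z$ is $w$-short. Also $B\rv z=\U$. Hence
\[
H'(\rv z)\ge H'(\U)+H'(\rv z|\V_{\Omega'})\ge\tau(d-1/k)+kb-1-o(1).
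\]
Some entry $\rv F$ of $\rv z$ therefore has $H'(\rv F)\ge td+b-2/k-o(1)$. Since $\V_w+\rv F$ is a form in $\V_\Omega$,
\[
d\ge H'(\V_w+\rv F)=I'(\V_w;\V_w+\rv F)+H'(\rv F|\V_w)\ge b+H'(\rv F)-o(1).
\]
Eliminating $d$ gives $(1-t)H'(\rv F)\ge(1+t)b-2/k-o(1)$. The second bound in \eqref{e:short} finishes the proof.
\end{proof}

Put $\theta=a-b\in[0,1]$. Lemma~\ref{l:core} says that $b\le(1-\theta)(1-t)/2+1/k+o(1)$. By \eqref{e:ab},
\[
\frac{H(\X)}K\le\theta\mu+b+\frac3k\le\max\Big\{\mu,\frac{1-t}2\Big\}+\frac4k+o(1).
\]
Since $t\ge\min\{t_0,1\}-3/k$ and $1/K=o(1)$, this proves \eqref{e:goal}.

\subsection{Achievability}
\begin{lemma}\label{l:near}
For all $q$ and $1\le m\le K$, there is an $m$-complete code of dimension at most $K-m+1+O(K/\log q)$, with an absolute implied constant.
\end{lemma}
\begin{proof}
If $K\le q$, use a Reed--Solomon code. Otherwise, let $j$ be the least even integer with $j\ge8K/q$, and let
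\[
r=K-m+j+\lceil K/\log q\rceil=K-m+O(K/\log q).
\]
If $r\ge K$, use $\F_q^K$. If $r<K$, greedily choose $K$ columns in $\F_q^r$ so that every $K-m+j$ of them are independent. This is possible because at most $2^Kq^{K-m+j-1}<q^r$ vectors are excluded at each step. Let $\mathcal D$ be the row space.

Fix an $m$-set $T$, and take a uniform word of $\mathcal D$ that vanishes outside $T$. Any $j$ of its entries in $T$ are independent and uniform. By the Bonferroni inequalities, the probability that it has no zero in $T$ is at least
\[
\sum_{i=0}^{j-1}(-1)^i\binom miq^{-i}\ge\Big(1-\frac1q\Big)^m-\binom mjq^{-j}\ge4^{-K/q}-(e/8)^j>0.\qedhere
\]
\end{proof}

Lemmas~\ref{l:code} and~\ref{l:near} give (i), and also $1/\CII(q)\le K-M+1+O(K/\log q)$ (which is trivial for $q=2$). Combining this with the Frobenius Alignment protocol gives (ii). Combining it with Lemma~\ref{l:box} gives (iii).

\section{Conclusion and Future Work}
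We characterized the fields over which the PIR-PCSI capacity equals its supremum, and found the optimal download to within $o(K)$ over all large fields. In Model~II, the answer depends on whether the field is prime, as well as on its size.

We have not determined the exact capacity when the conditions of Theorems~\ref{t1} and~\ref{t2} fail. By Theorem~\ref{t1}, an exact formula for all parameters would decide the existence of linear MDS codes, which is still open over non-prime fields of odd characteristic~\cite{Fan}. A more accessible question may be the constant in the $\Theta(1/\log p)$ term of Theorem~\ref{t2}, which is too fine for Theorem~\ref{t3} to detect.

\appendices
\section{Proof of Lemma~\ref{l:extract}}\label{a:extract}
The coefficients $c^{W,S}$ may vary arbitrarily with $S$. The next lemma makes them consistent on a large set. Its proof adapts the counting argument of Alon \emph{et al.}~\cite{ABCH}.

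\begin{lemma}\label{l:shatter}
Let $|P|=d\ge1$, and let $\mathcal F\subseteq\F_p^P$ consist of one vector with support $T$ for each $T\subseteq P$. There are $D\subseteq P$ and $\gamma\in(\F_p^\times)^D$ with
\[
|D|\ge\frac{\lfloor d/\log(2dp)\rfloor}{\log(2dp)}
\]
such that every vector in $\prod_{i\in D}\{0,\gamma_i\}$ is the restriction of a member of $\mathcal F$.
\end{lemma}
\begin{proof}
Say that a family \emph{shatters} $(D,\gamma)$ if it has the last property. We claim that a subfamily of size at least $(2dp)^j$ shatters at least $2^j$ pairs. For $j=0$, take $D=\emptyset$.

For $j\ge1$, form $(2dp)^j/2$ disjoint couples of members. In each couple, some coordinate $i$ is $0$ in one member and equals some $\beta\ne0$ in the other. There are at most $dp$ choices of $(i,\beta)$. For one choice we get two subfamilies of size at least $(2dp)^{j-1}$, with $i$th coordinate constantly $0$ and constantly $\beta$. A pair shattered by either one does not involve $i$. A pair shattered by both can be extended by $\gamma_i=\beta$ to a further pair shattered by their union. So the two counts add, which proves the claim.

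Finally, $|\mathcal F|=2^d$, and at most $(2dp)^r$ pairs have $|D|\le r$.
\end{proof}

Let $m=\lfloor p^{2t+2/k}\rfloor$. By the choice of $t$,
\[
m\le p^{-2/k}\min\{M,p^2\},\qquad n/\sqrt m=O(p^{-1/k}).
\]
Call a set \emph{large} if it has at least $m/(\log p)^{O(1)}$ elements.

\emph{Step 1: removing correlations.} We condition on a random set of messages, as in correlation rounding~\cite{RT}. Recall the averages $h_r$ of Section~\ref{s:conv}. For large $p$ we have $M+K/k+m\le K$. By telescoping, some integer $r\in[M,M+K/k]$ satisfies $h_{r+1}-h_{r+m}\le km/K$. Also,
\[
H(\X)/K\le\mu h_1+(1-\mu)h_{r+1}+1/k.
\]
Choose uniformly random disjoint sets $R$ and $P_1$ of sizes $r$ and $m$, and a uniform $i\in P_1$. The quantity $\mu H(\X_i)+(1-\mu)H(\X_i|\X_R)$ lies in $[0,1]$ and has mean at least $H(\X)/K-1/k$. So it is at least $H(\X)/K-2/k$ with probability at least $1/k$. The quantity $I(\X_i;\X_{P_1\setminus\{i\}}|\X_R)$ has mean $h_{r+1}-h_{r+m}$. So it is at most $\eta=2k^2m/K=o(1)$, except with probability at most $1/(2k)$.

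Fix $R$ and $P_1$ for which at least $m/(2k)$ indices have both properties. For these indices, round $H(\X_i)$ and $H(\X_i|\X_R)$ down to multiples of $1/k$, and keep those with the most common rounded pair $(a,b)$. They form a large set $P_0$. Then $0\le b\le a\le1$, inequality \eqref{e:ab} holds, and $H(\X_i)\ge a$ and $H'(\X_i)\ge b$ for all $i\in P_0$. By the chain rule,
\begin{equation}\label{e:loc}
\sum_{i\in J}H'(\X_i)-H'(\X_J|\X_{P_0\setminus J})\le|J|\eta\qquad(J\subseteq P_0).
\end{equation}
In particular, $I'(\X_J;\X_{P_0\setminus J})=o(1)$ whenever $|J|\le N$.

\emph{Step 2: fixing the coefficients for one demand.} Let $w\in P_0$, and let $P\subseteq P_0\setminus\{w\}$ be large. Since $m\le M\le|R|$, every set $T\cup\{w\}$ with $T\subseteq P$ can be padded by elements of $R$ to an $M$-set $S$. The vector $c^{w,S}/c^{w,S}_w$, extended by zeros and restricted to $P$, has support $T$. Apply Lemma~\ref{l:shatter} to these vectors. Since $|P|\le p^2$, it gives a large set $D\subseteq P$ and nonzero $\gamma_i$, $i\in D$.

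For $T\subseteq D$, put $\Z_T=\sum_{i\in T}\gamma_i\X_i$. For some $S$, the variable $\X_w+\Z_T$ differs from $\Y_{w,S}/c_w^{w,S}$ by a function of $(\X_R,\X_{P\setminus D})$. Also $H(\Y_{w,S}|\X_w)=H(\Y_{w,S})-H(\X_w)\le1-a$. Hence, for all $T\subseteq D$,
\begin{equation}\label{e:dec}
H'(\X_w|\X_w+\Z_T,\X_{P\setminus D})=0,\qquad
H'(\Z_T|\X_w,\X_{P\setminus D})\le1-a.
\end{equation}

\emph{Step 3: multiplying the coefficients by integers.} Fix $1\le j<N$. We show that there is a function $\xi(J)\ge0$ on the $j$-subsets of $D$, with average $O(n/\sqrt{|D|})$, such that every form $\rv F=\sum_{i\in J}u_i\gamma_i\X_i$ with $u_i\in\{0,\dots,n\}$ satisfies
\begin{equation}\label{e:one}
I'(\X_w;\X_w+\rv F)\ge b-\xi(J)-o(1),\qquad H'(\rv F)\le1-a+\xi(J)+o(1).
\end{equation}

Let $s_0=\lfloor\sqrt{|D|}\rfloor$ and $r_0=\lfloor|D|/2\rfloor$. Choose $s\in\{1,\dots,s_0\}$ and $r'\in\{1,\dots,r_0\}$ independently and uniformly. From a uniformly random ordering of $D$, cut off disjoint sets $J$, $R'$, and $T_1,\dots,T_{jn}$, of sizes $j$, $r'$, and $s,\dots,s$. There is room because $n=o(\sqrt{|D|})$. Assign $n$ of the blocks $T_\nu$ to each element of $J$, following the random order, and let $i_\nu$ be the element to which $T_\nu$ is assigned. For each outcome of these choices, put $\rv O=(\X_{P\setminus D},\X_{R'})$ and
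\[
\Delta=\sum_{\nu=1}^{jn}\Big[I'(\X_J;\Z_{T_\nu}|\rv O)+I'(\X_J;\Z_{T_\nu\cup\{i_\nu\}}|\rv O)
+I'(\Z_{T_1\cup\dots\cup T_{\nu-1}};\X_{T_\nu}|\X_J,\rv O)\Big].
\]
Define $\xi(J)=\mathbb E[\Delta|J]$.

Let $\psi(x,y)\in[0,1]$ be the average of $H'(\Z_T|\X_{P\setminus D},\X_{T'})$ over disjoint $T,T'\subseteq D$ of sizes $x,y$. Given $s$ and $r'$, the three terms in the bracket have expectations
\begin{gather*}
\psi(s,r')-\psi(s,r'+j),\qquad\psi(s+1,r')-\psi(s,r'+j),\\
\psi((\nu-1)s,r'+j)-\psi((\nu-1)s,r'+j+s).
\end{gather*}
Their averages over $s$ and $r'$ telescope, and are at most $j/r_0$, $1/s_0+j/r_0$, and $s_0/r_0$. So $\mathbb E\Delta=O(n/\sqrt{|D|})$.

Now fix an outcome and a form $\rv F$ as above, and let $T=\bigcup_\nu T_\nu$. For each $i\in J$, put $\rv B_\nu=\Z_{T_\nu\cup\{i\}}$ for $u_i$ of the blocks assigned to $i$, and $\rv B_\nu=\Z_{T_\nu}$ for its other blocks. Then $\rv F+\Z_T=\sum_\nu\rv B_\nu$. For any variables,
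\[
I(\V;\U+\rv B)\le I(\V;\U,\rv B)\le I(\V;\U)+I(\V;\rv B)+I(\U;\rv B|\V).
\]
Applying this to the successive partial sums gives $I'(\X_J;\rv F+\Z_T|\rv O)\le\Delta$.

Let $g=H'(\Z_T|\X_J,\X_w,\rv O)$. By \eqref{e:dec}, $g\le1-a$. By \eqref{e:loc},
\begin{equation}\label{e:sep}
I'(\X_w;\X_J,\Z_T,\rv O)=o(1),\qquad I'(\X_w,\X_J;\Z_T,\rv O)=o(1).
\end{equation}
Therefore
\begin{equation}\label{e:up}
H'(\rv F)-o(1)\le H'(\rv F+\Z_T|\rv O)\le H'(\Z_T|\X_J,\rv O)+\Delta\le g+\Delta+o(1).
\end{equation}
The first identity in \eqref{e:dec} gives
\[
H'(\X_w+\rv F+\Z_T|\rv O)\ge H'(\X_w+\Z_T|\X_J,\rv O)=H'(\X_w|\X_J,\rv O)+g\ge b+g-o(1).
\]
Subtracting the bound on $H'(\rv F+\Z_T|\rv O)$ in \eqref{e:up}, we get
\begin{align*}
b-\Delta-o(1)&\le I'(\X_w;\X_w+\rv F+\Z_T|\rv O)\\
&\le I'(\X_w;\X_w+\rv F)+I'(\X_w,\X_J;\Z_T,\rv O).
\end{align*}
Together with \eqref{e:sep} and \eqref{e:up}, this proves \eqref{e:one} with $\Delta$ in place of $\xi(J)$. Averaging over the outcomes with the given $J$ proves \eqref{e:one}.

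\emph{Step 4: choosing $N$ demands.} Put $D_{N+1}=P_0$. For $j=N,\dots,1$, choose $w_j$ uniformly from $D_{j+1}$, and apply Steps 2 and 3 with $w=w_j$ and $P=D_{j+1}\setminus\{w_j\}$. This gives a set $D_j$, coefficients $\gamma^{(j)}$, and, for $j\ge2$, a function $\xi_j$ on the $(j-1)$-subsets of $D_j$. Each round shrinks the set by a factor $O(\log^2p)$, and $N$ depends only on $k$. So all the $D_j$ are large, for every outcome.

Condition on $w_N,\dots,w_j$. Each element of $J_j=\{w_1,\dots,w_{j-1}\}$ is drawn uniformly from a large subset of $D_j$. So the law of $J_j$ is at most $(\log p)^{O(1)}$ times the uniform law on the $(j-1)$-subsets of $D_j$. Hence
\[
\mathbb E\sum_{j=2}^N\xi_j(J_j)\le(\log p)^{O(1)}\,n/\sqrt m=o(1).
\]
Fix an outcome for which the sum is at most its mean, and put $\V_j=\X_{w_j}$ and $\gamma_{ji}=\gamma^{(j)}_{w_i}$. Then \eqref{e:loc} gives \eqref{e:ind}, and \eqref{e:one} gives \eqref{e:short} for $j\ge2$. For $j=1$, the only short form is $0$, and \eqref{e:short} is immediate. \hfill$\square$

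\section{Proof of Lemma~\ref{l:matrix}}\label{a:matrix}
Add the identity to the list of matrices $\Gamma$. Let $s=\lceil2p^t\rceil$, so that $n=4ks+1$, and $s<p$ for large $p$. Choose $\Theta\in\F_p^{k\times\tau}$ uniformly.

For a given $\Gamma$, let $\chi$ be the probability that $u\Gamma\Theta=u'\Gamma\Theta$ for independent uniform rows $u,u'\in\{0,\dots,s\}^k$. We always have $\chi\ge p^{-\tau}$. Averaging over $\Theta$,
\[
\mathbb E\chi\le p^{-\tau}+(s+1)^{-k}\le(1+2^{-k})p^{-\tau}.
\]
So $\chi\ge2p^{-\tau}$ has probability at most $2^{-k}$. Since $k^3+1<2^k$, we can fix $\Theta$ with $\chi<2p^{-\tau}$ for every $\Gamma$. The image of $\{0,\dots,s\}^k$ under $u\mapsto u\Gamma\Theta$ has at least $1/\chi>p^\tau/2$ elements, so its sumset with itself is all of $\F_p^\tau$. That is,
\begin{equation}\label{e:cover}
\{u\Gamma\Theta:u\in\{0,\dots,2s\}^k\}=\F_p^\tau\qquad\text{for every }\Gamma.
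\end{equation}
In particular, $\Theta$ has rank $\tau$.

Using \eqref{e:cover} for the identity, choose $U\in\{0,\dots,2s\}^{k\times k}$, row by row, so that $\Lambda=(2ks+1)\mathrm{Id}+U$ satisfies $\Lambda\Theta=0$ modulo $p$. This integer matrix is strictly diagonally dominant, and its row sums are at most $n$. Hence
\[
0<|\det\Lambda|\le n^k=O(p^\tau),
\]
which is less than $p^{\tau+1}$ for large $p$. If an integer matrix has corank $r$ modulo $p$, then $p^r$ divides its determinant. So $\Lambda$ has corank exactly $\tau$ modulo $p$, and its row space is $\{v:v\Theta=0\}$. Now \eqref{e:cover} gives (b).

Let $B\in\F_p^{\tau\times k}$ have rank $\tau$ and satisfy $B\Lambda=0$. Every vector in $\F_p^\tau$ is $Bv$ for an integer vector $v$. Write $v=\Lambda y$ with $y\in\mathbb R^k$, and put $u=v-\Lambda\lfloor y\rfloor=\Lambda(y-\lfloor y\rfloor)$. Then $u$ is an integer vector with entries in $[0,n]$, and $Bu=Bv$. This gives (a). \hfill$\square$

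\end{document}
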